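\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathscr C}
\newcommand{\HH}{\mathcal H}
\newcommand{\zzz}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Second-order convergence for the Boolean model\\ with arbitrary convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
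Calka, Michel and Paroux found the second-order term in the convergence of the rescaled vacant component of a Boolean model of high intensity $\lambda$ to the Crofton cell, for planar discs with radii bounded from below. We extend their theorem to all convex grains in all dimensions, with no assumption of smoothness, minimal size or isotropy. A coupling is first built from the support measures of the grains. The rescaled defect process is then shown to converge almost surely in every $L^p$, $p<\infty$, and in the plane for Skorohod's $M_1$ topology. The convergence holds in mean if and only if the mean curvature measure of the grains is absolutely continuous. We also expand the law of the vacant component to the second order, where the ridges of the grains contribute a separate term. Finally we prove that the mean error is of exact order $1/\lambda$, and that no coupling achieves a smaller order.
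\end{abstract}

\section{Introduction and notations}

A hole in a very dense Boolean model, once magnified, resembles a cell of a Poisson hyperplane process. This was proved by P.~Hall \cite{hall}, and extended in \cite{molchanov,shell}. Calka, Michel and Paroux \cite{cmp} obtained the next term of the approximation for discs in the plane, and suggested that smooth convex shapes should give a limit involving their curvature. The aim of this paper is to prove such a result for all convex grains, smooth or not, and to find the best rate that a coupling can achieve.

We work in $\RR^n$, $n\ge2$, with closed unit ball $B$, unit sphere $\Sp$ and Lebesgue measure $V$. A convex body is a compact convex set with interior points. Let $K$ be a random convex body with law $\mu$. Our only assumption is the usual condition of local finiteness,
\begin{equation}\label{hyp}
\E V(K+B)<\infty .
\end{equation}
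Take a Poisson process of pairs $(x,K)$ with intensity $\lambda\dd x\,\mu(\mathrm dK)$, $\lambda\ge1$. The occupied phase is the union of the open grains $x-\intr K$; the minus sign simplifies the formulas and is harmless, since $\mu$ is arbitrary. We condition on the origin being vacant, which amounts to erasing the pairs with $x\in\intr K$, and we magnify by the factor $\lambda$. The rescaled grains $G=\lambda(x-K)$ then form a Poisson process, whose intensity is denoted by $\nu_\lambda$. We say that $G$ \emph{meets} $L$ if $L\cap\intr G\ne\emptyset$. For every compact $L\ni0$,
\begin{equation}\label{hit}
\nu_\lambda(G\text{ meets }L)=\lambda\,\E\left[V(K+L/\lambda)-V(K)\right].
\end{equation}
Here and below we use that $(T+L)\setminus(\intr T+L)$ is negligible whenever $T$ is closed and convex with interior points: none of its points is a Lebesgue density point.

Let $D^\lambda$ be the connected component of $0$ in the rescaled vacant set, and let $D^\lambda_*=\{x:[0,x]\subset D^\lambda\}$ be its visible part. Let $S_K$ be the surface area measure of $K$ and $\varphi=\E S_K$. The Crofton cell is the polytope $\CC=\bigcap\{z:\sca zu\le\rho\}$, where $(\rho,u)$ runs over a Poisson process on $(0,\infty)\times\Sp$ with intensity $\mathrm d\rho\,\varphi(\mathrm du)$. If $h_L$ is the support function of a compact set $L\ni0$, then
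\begin{equation}\label{crofton}
\P(L\subset\CC)=\exp\Bigl(-\int h_L\dd\varphi\Bigr).
\end{equation}
The function $b(v)=\int\sca vu_+\,\varphi(\mathrm du)$ is the mean volume of the projection of $K$ on $v^\perp$. It is continuous and positive on $\Sp$. We write $r_\lambda$ and $r$ for the radial functions of $D^\lambda_*$ and $\CC$. As in \cite{cmp}, the \emph{defect} in direction $v\in\Sp$ is
$$d_\lambda(v)=r_\lambda(v)-r(v).$$
In this notation (our $\lambda$ is their $\lambda^2$), the main result of \cite{cmp} reads as follows.

\begin{theorem}[\cite{cmp}]\label{old}
Let $n=2$ and let $K$ be a disc of radius $R$, with $\E R=1$, $\E R^2<\infty$ and $R\ge R_\star$ for a constant $R_\star>0$. There is a coupling under which $\lambda d_\lambda$ converges almost surely in $L^1(\Sp)$ to an explicit process.
\end{theorem}

To our knowledge this is still the only second-order result for $D^\lambda$. First-order limits of the same kind have since been proved for intersections of random translates of a set, by Richey and Sarkar \cite{rs}, Marynych and Molchanov \cite{mm} and Vison\`a \cite{visona}. The stability of the limit cell under perturbations of $\varphi$ is studied in \cite{bor}. On the geometric side, the first-order behaviour of dilation volumes such as those in \eqref{hit} is due to Kiderlen and Rataj \cite{kr}, whose proof uses support measures.

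Under \eqref{hyp} alone, we obtain the following results.
\begin{itemize}
\item Almost surely $\lambda d_\lambda\to X$ in every $L^p(\Sp)$, $p<\infty$, and for the $M_1$ topology if $n=2$ (Theorem~\ref{main}, the main result). If the ray of direction $v$ leaves $\CC$ through a facet with outer normal $u$, and $A$ is the second fundamental form of the associated grain, then
\begin{equation}\label{X}
X(v)=r(v)^2\,\frac{A(v,v)-\sca vu^2\tr A}{2\sca vu}.
\end{equation}
\item The convergence holds in mean exactly when the mean curvature measure of $K$ is almost surely absolutely continuous (Theorem~\ref{mean}).
\item For every compact connected $L\ni0$, the probability $\P(L\subset D^\lambda)$ has an explicit expansion up to $o(1/\lambda)$, which involves no coupling (Theorem~\ref{law}).
\item The infimum of $\E V(D^\lambda\triangle\CC)$ over all couplings is of exact order $1/\lambda$ (Theorem~\ref{optimal}).
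\end{itemize}

Section 2 collects estimates on the outer radius of $D^\lambda$ and on dilation volumes. The coupling is described in Section 3. Section 4 deals with finitely many directions, and Section 5 with the whole defect process. The letters $c,c'$ denote positive constants which depend only on $n$ and $\mu$ and may change from line to line. We write $t_\pm$ for the positive and negative parts of $t$.

\section{Estimates on the outer radius and on dilation volumes}

No coupling is used in this section. We fix $0<r_0<r_1$ such that the set $\mathcal K_0$ of bodies having a translate between $r_0B$ and $r_1B$ satisfies $\mu(\mathcal K_0)>0$.

\subsection{Tail of the outer radius}

Let $R_M(\lambda)=\sup\{|z|:z\in D^\lambda\}$. For discs, the next bound is proved in \cite{cmp} in the range $t\le c\lambda$.

\begin{theorem}\label{tail}
There is $\lambda_0$ such that $\P(R_M(\lambda)\ge t)\le c'e^{-ct}$ for all $t>0$ and $\lambda\ge\lambda_0$.
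\end{theorem}

\begin{proof}
Let $z\neq0$, $\ell=\min(|z|,r_0\lambda)$ and $0<\gamma<1$. The points $x\notin K$ for which $\lambda(x-K)$ contains $z+\gamma\ell B$ fill a volume at least
$$V\bigl((K+z/\lambda)\setminus K\bigr)-(\gamma\ell/\lambda)\,\HH^{n-1}(\partial K).$$
For $K\in\mathcal K_0$ the surface area is bounded. The first term is at least $c\ell/\lambda$, since the chords parallel to $z$ that pass within $r_0/2$ of the centre of an inscribed ball have length at least $r_0$. We may therefore fix $\gamma$ such that
\begin{equation}\label{cover}
\P\bigl(z+\gamma\ell B\text{ lies in no single grain with shape in }\mathcal K_0\bigr)\le e^{-c\ell}.
\end{equation}
For $t\le r_0\lambda$, cover the sphere $t\Sp$ by a bounded number of open balls of radius $\gamma t$ centred on it. Then \eqref{cover} gives the result. By monotonicity it extends to $t\le a\lambda$, for any fixed $a$.

For $t>a\lambda$ we use a Peierls argument. Tile $\RR^n$ by cubes of diameter $\gamma r_0\lambda/2$. Call a cube bad if it is not interior to a single grain with shape in $\mathcal K_0$. Apart from a bounded number of cubes near $0$, each cube is bad with probability at most $e^{-c\lambda}$. Cubes at mutual distances larger than $2r_1\lambda$ behave independently. If $R_M(\lambda)\ge t$, there is a self-avoiding chain of $N=\lceil ct/\lambda\rceil$ touching bad cubes starting at the origin. For $a$ large enough this has probability at most $c'3^{nN}e^{-c\lambda N}$, which gives the bound for large $\lambda$.
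\end{proof}

\subsection{Tools from convex geometry}

For compact convex sets $K,P$ and $s,t\geq 0$ we write
$$V(sK+tP)=\sum_{k=0}^ns^{n-k}t^kQ_k(K,P).$$
Thus $Q_k(K,P)$ is $\binom nk$ times the mixed volume $V(K[n-k],P[k])$. It is nonnegative, continuous and increasing in each argument, and $Q_1(K,P)=\int h_P\dd S_K$. We need four further facts about a convex body $K$.

\begin{itemize}
\item[(F1)] \cite[Section 4.2]{schneider} There are finite measures $m_0(K,\cdot),\dots,m_{n-1}(K,\cdot)$, the support measures, on the pairs $(y,u)$ made of a point $y\in\partial K$ and an outer unit normal at $y$, such that for Borel $g\ge0$
$$\int_{\RR^n\setminus K}g(x)\dd x=\sum_{k=0}^{n-1}\int\!\!\int_0^\infty g(y+tu)\,t^k\dd t\;m_k(K,\mathrm d(y,u)).$$
They are locally determined, weakly continuous in $K$, covariant under isometries, and homogeneous of degree $n-1-k$. The marginals of $m_0$ are $\HH^{n-1}|_{\partial K}$ and $S_K$. The $y$-marginal of $m_1$ is the \emph{mean curvature measure}, denoted by $\kappa(K,\cdot)$.

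\item[(F2)] \cite[Section 2.6]{schneider}, \cite{hugac} For $m_0$-almost every $(y,u)$, the body $K$ coincides near $y$ with $\{y+z:\sca zu\le-f(z)\}$, where $f\ge0$ is convex and $f(z)=\frac12A(z,z)+o(|z|^2)$. Both $f$ and the nonnegative quadratic form $A$ depend only on the projection of $z$ on $u^\perp$. This is Aleksandrov's theorem. The absolutely continuous part of $m_1$ with respect to $m_0$ has density $\tr A$.

\item[(F3)] \cite[(8.1)]{schneider78} A boundary point outside the support of $\kappa(K,\cdot)$ lies in the relative interior of a facet, that is, of an $(n-1)$-dimensional face.

\item[(F4)] \cite{hugsing} Let $T_y$ be the closure of $\bigcup_{t>0}t(K-y)$. Let $\mathscr R(K)$ be the set of \emph{ridge points}, at which the normal cone has dimension $2$. At such a point $T_y$ is a wedge, with an $(n-2)$-dimensional edge $E_y$ and an exterior angle $\alpha_y>0$. On $\mathscr R(K)$ one has $\kappa(K,\mathrm dy)=\alpha_y\HH^{n-2}(\mathrm dy)$. The points with a normal cone of dimension at least $3$ are $\kappa$-negligible.
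\end{itemize}

\subsection{Dilation by a connected set}

\begin{lemma}\label{sweep}
Let $K$ be a convex body, $L$ a nonempty compact set and $P=\conv L$.
\begin{itemize}
\item[(a)] If $L$ is connected and contains $0$, then $V(K+L)\ge V(K)+Q_1(K,P)$.
\item[(b)] If $0\in\intr K$ and $0<\theta<1$, then $V\bigl((K+L)\setminus(\theta K+P)\bigr)\ge(1-\theta^n)V(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Approximating $K$ from inside, we may suppose that it is a polytope. Let $F$ run over the relative interiors of its facets, with outer normals $u_F$.

(a) For every $\delta>0$, the set $L+\delta B$ contains a polygonal path which starts at $0$ and passes within $\delta$ of each point of $L$. Since $V(K+L+\delta B)\downarrow V(K+L)$, we may suppose that $L$ is the range of such a path $\gamma$. For $0<h\le h_L(u_F)$, let $t_F(h)$ be the first time at which $\sca{\gamma(t)}{u_F}=h$, and put
$$W_F=\bigcup_h\bigl(F+\gamma(t_F(h))\bigr)\subset(K+L)\setminus K .$$
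By Fubini's theorem, $V(W_F)=h_L(u_F)\HH^{n-1}(F)$. If $x\in F+\gamma(t)$ with $t=t_F(h)$, a comparison of scalar products with $u_F$ shows that $t$ is the first time at which $x\in K+\gamma(\cdot)$. So $x$ determines $t$, and then $F$. The sets $W_F$ are thus disjoint, and their volumes add up to $Q_1(K,P)$.

(b) Choose $p_F\in L$ with $\sca{p_F}{u_F}=h_P(u_F)$, and put
$$W_F=\{ty+p_F:y\in F,\ \theta<t\le1\}\subset K+L.$$
If $x=ty+p_F\in W_F$, then $\sca x{u_F}=th_K(u_F)+h_P(u_F)$. Hence $t$ is the smallest number such that $x\in tK+P$, and in particular $x\notin\theta K+P$. A representation $x=ty'+p_{F'}$ with $y'\in F'\ne F$ would give a strictly smaller value of $\sca x{u_F}$. The sets $W_F$ are thus disjoint, and their volumes add up to $(1-\theta^n)V(K)$.
\end{proof}

Let now $L\ni0$ be compact and connected, $P=\conv L$ and $0<\eps\le1$. Put
$$\Delta_\eps(K,L)=\frac{V(K+\eps P)-V(K+\eps L)}{\eps^2},\qquad
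\psi_\eps(K,L)=\frac{V(K+\eps L)-V(K)-\eps Q_1(K,P)}{\eps^2}.$$
Both quantities are nonnegative, the second by Lemma~\ref{sweep}(a). If $L\subset RB$, then
\begin{equation}\label{dom}
\Delta_\eps(K,L)+\psi_\eps(K,L)=\sum_{k\ge2}\eps^{k-2}Q_k(K,P)\le(R^2+R^n)\,V(K+B).
\end{equation}
The next theorem says that, at the second order, only the ridges of $K$ can distinguish $L$ from its convex hull.

\begin{theorem}\label{dilation}
For every convex body $K$ and every compact connected $L\ni0$,
$$\lim_{\eps\to0}\Delta_\eps(K,L)=J(K,L):=\int_{\mathscr R(K)}\HH^2\Bigl(E_y^\perp\cap\bigl((T_y+P)\setminus(T_y+L)\bigr)\Bigr)\,\HH^{n-2}(\mathrm dy).$$
\end{theorem}

\begin{proof}
We may assume that $aB\subset K$ for some $a>0$. Fix $0<\eta<1$ and put
$$U_\eps=\bigl((1-\eta\eps)K+\eps P\bigr)\setminus(K+\eps L).$$
We first reduce the problem to $U_\eps$. We then show that $U_\eps$ stays close to the curvature of $K$, and finally we blow $K$ up at a typical point of $\kappa$.

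\medskip\noindent\emph{Step 1: removal of a shell.}
Let $\theta=1-\eta\eps$. By Lemma~\ref{sweep}(b), the part of the shell $(K+\eps P)\setminus(\theta K+\eps P)$ not covered by $K+\eps L$ has volume at most
$$V(K+\eps P)-V(\theta K+\eps P)-(1-\theta^n)V(K)=\sum_{k\ge1}\eps^k(1-\theta^{n-k})Q_k(K,P).$$
Since $1-\theta^{n-k}\le n\eta\eps$, we obtain
\begin{equation}\label{shell}
\eps^{-2}V(U_\eps)\le\Delta_\eps(K,L)\le\eps^{-2}V(U_\eps)+n\eta\,V(K+P).
\end{equation}

\noindent\emph{Step 2: a lower bound on the local curvature.}
Let $O$ be an open ball containing $P$. Let $\chi\ge0$ be continuous, compactly supported, and positive on $O$. Put
$$w_\eps(x)=\eps^{2-n}\int\chi\Bigl(\frac{x-y}\eps\Bigr)\kappa(K,\mathrm dy)=\int\chi\dd\kappa\Bigl(\frac{x-K}\eps,\cdot\Bigr).$$
We claim that $w_\eps\ge w_*$ on $U_\eps$, for some $w_*>0$ independent of $\eps$.

Suppose not, and take $x_j\in U_{\eps_j}$ with $w_{\eps_j}(x_j)\to0$. The body $G_j=(x_j-K)/\eps_j$ is disjoint from $L$. It contains a ball of radius $\eta a$ centred in $P$, because $(1-\eta\eps)K+\eta\eps aB\subset K$. Intersect $G_j$ with a fixed ball whose interior contains these balls and the support of $\chi$, and extract a convergent subsequence. The limit is a convex body $G$ whose interior misses $L$ and contains a point $p\in P$. By (F1), $\kappa(G,O)=0$.

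By (F3), every point of $\partial G\cap O$ is in the relative interior of a facet. Take $l\in L$. The segment $[p,l]$ meets $\partial G$ in such a facet $F$. The relative boundary of $F$ misses $O$, so the relative interior of $F$ contains the whole section of $O$ by the hyperplane of $F$. Let $H$ be the closed half-space bounded by this hyperplane which does not contain $p$. Then $l\in H$. Near a point of $\partial H\cap O$, the complement of $H$ lies in $\intr G$, and so it misses $L$. Hence $L\cap H$ is open and closed in $L$. By connectedness $L\subset H$, and then $p\in P\subset H$. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: blow-up.}
Integrating $w_\eps/w_\eps$ over $U_\eps$ and using Fubini's theorem, we get
\begin{equation}\label{transport}
\eps^{-2}V(U_\eps)=\int\kappa(K,\mathrm dy)\int\chi(z)\,\frac{\un_{U_\eps}(y+\eps z)}{w_\eps(y+\eps z)}\dd z,
\end{equation}
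with $0/0=0$. The integrand is at most $\chi/w_*$. Fix $y$ and let $\eps\downarrow0$. By (F1),
$$w_\eps(y+\eps z)\to w^y(z):=\int\chi(z-y')\,\kappa(T_y,\mathrm dy').$$
Moreover, $y+\eps z\in U_\eps$ means that $z$ belongs to $(\eps^{-1}-\eta)(K-y)-\eta y+P$ and not to $\eps^{-1}(K-y)+L$. Both sets increase as $\eps\downarrow0$. So, for almost every $z$, $\un_{U_\eps}(y+\eps z)$ tends to the indicator of
$$U^y=(T_y-\eta y+P)\setminus(T_y+L).$$
In particular $w^y\ge w_*$ almost everywhere on $U^y$.

If $T_y$ is a half-space, then $U^y$ is empty. If $y\in\mathscr R(K)$, then $U^y$ is invariant under the translations of $E_y$, and $w^y(z)=\alpha_y\int_{E_y}\chi(z+e)\dd e$. Integrating first along $E_y$, we find
$$\int\chi\,\un_{U^y}/w^y\dd z=\HH^2(E_y^\perp\cap U^y)/\alpha_y.$$
By (F4) and dominated convergence, \eqref{transport} tends to
$$J_\eta=\int_{\mathscr R(K)}\HH^2(E_y^\perp\cap U^y)\,\HH^{n-2}(\mathrm dy).$$
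Since $-y\in\intr T_y$, the sets $T_y-\eta y$ increase to $\intr T_y$ as $\eta\downarrow0$. Hence $J_\eta\uparrow J(K,L)$, and \eqref{shell} completes the proof.
\end{proof}

\section{Coupling and almost sure convergence}

The coupling of \cite{cmp} moves each disc along a normal, in a way that preserves the intensity. The support measures allow us to do the same for any convex body. On the triples $(K,y,u)$, define
$$\Lambda_k=\mu(\mathrm dK)\,m_k(K,\mathrm d(y,u)),\qquad\Lambda=\sum_{k=0}^{n-1}\Lambda_k,\qquad a_k=\frac{\mathrm d\Lambda_k}{\mathrm d\Lambda}.$$
These measures are finite by \eqref{hyp}. By (F2), $\Lambda$-almost everywhere on $\{a_0>0\}$ the form $A$ exists and $a_1=a_0\tr A$. The singular part $\Lambda_1^s$ of $\Lambda_1$ with respect to $\Lambda_0$ is its restriction to $\{a_0=0\}$.

Let $\zzz$ be a Poisson process of points $(\tau,K,y,u)$, $\tau>0$, with intensity $\nu=\mathrm d\tau\otimes\Lambda$. To each point we attach
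$$\Phi_\lambda(s)=\sum_{k=0}^{n-1}\frac{a_k\,s^{k+1}}{(k+1)\lambda^k},\qquad s_\lambda=\Phi_\lambda^{-1}(\tau),\qquad G_\lambda=s_\lambda u+\lambda(y-K),\qquad\rho=\frac\tau{a_0}\in(0,\infty].$$

\begin{proposition}\label{coupling}
For each $\lambda$, the bodies $G_\lambda$ form a Poisson process with intensity $\nu_\lambda$. The pairs $(\rho,u)$ with $\rho<\infty$ form a Poisson process with intensity $\mathrm d\rho\,\varphi(\mathrm du)$. The distance from $0$ to $G_\lambda$ is $s_\lambda$, and $s_\lambda\uparrow\rho$ as $\lambda\uparrow\infty$.
\end{proposition}

\begin{proof}
The change of variable $\tau=\Phi_\lambda(s)$ transforms $\nu$ into $\sum_k\lambda^{-k}s^k\dd s\otimes\Lambda_k$. By (F1), the map $x=y+su/\lambda$ sends this measure to $\lambda\un_{\{x\notin K\}}\dd x\,\mu(\mathrm dK)$, and $G_\lambda=\lambda(x-K)$. Likewise $\tau=a_0\rho$ transforms the restriction of $\nu$ to $\{a_0>0\}$ into $\mathrm d\rho\otimes\Lambda_0$. Finally, $y$ is the point of $K$ nearest to $x$, and $\Phi_\lambda(s)\downarrow a_0s$.
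\end{proof}

\begin{remark}
For a planar disc of radius $R$ one finds $\rho=s_\lambda+s_\lambda^2/(2\lambda R)$, as in \cite{cmp}. In that case the radius attached to a line has the size-biased law $R\,\mu(\mathrm dR)/\E R$. The arXiv version of \cite{cmp} uses $\mu$ instead, which does not affect the pathwise arguments given there.
\end{remark}

This coupling is used from now on, unless stated otherwise. Index by $j$ the points of $\zzz$ with $\rho<\infty$. Put $r_j(v)=\rho_j/\sca v{u_j}_+\in(0,\infty]$, so that $r=\min_jr_j$. When $r_j(v)<\infty$, put
$$X_j(v)=r_j(v)^2\,\frac{A_j(v,v)-\sca v{u_j}^2\tr A_j}{2\sca v{u_j}}.$$
Let $R_M=\max r$ be the outer radius of $\CC$, and let $I(v)=\{j:r_j(v)\le3R_M\}$. Only finitely many indices occur in the sets $I(v)$, and the numbers $X_j(v)$, $j\in I(v)$, $v\in\Sp$, are bounded.

\begin{proposition}\label{uniform}
Almost surely, for $\lambda$ large enough, $D^\lambda=D^\lambda_*$ and $r_\lambda$ is finite and continuous. Moreover, uniformly in $v\in\Sp$,
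\begin{equation}\label{layer}
\lambda d_\lambda(v)=\min_{j\in I(v)}\bigl\{X_j(v)+\lambda\,(r_j(v)-r(v))\bigr\}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Write $R=R_M$. For each $t$, the number of points of $\zzz$ with $s_1\le t$ has finite mean $\int\Phi_1(t)\dd\Lambda$. Since $s_\lambda\uparrow\rho$, for large $\lambda$ only the finitely many grains with $\rho\le4R$ can meet $4RB$.

Consider one of them. By (F2), for large $\lambda$ a point $z\in4RB$ is interior to $G_\lambda$ if and only if
\begin{equation}\label{graph}
\sca zu>s_\lambda+\lambda f(-z/\lambda).
\end{equation}
From $\Phi_\lambda(s_\lambda)=a_0\rho$ we get $s_\lambda=\rho-\rho^2\tr A/(2\lambda)+O(\lambda^{-2})$. So the right-hand side of \eqref{graph} equals
$$\rho+\frac{A(z,z)-\rho^2\tr A+o(1)}{2\lambda},$$
uniformly on $4RB$. For $v\in\Sp$, let $\phi(t)$ be the difference between the left and right sides of \eqref{graph} at $z=tv$. This function is concave on $[0,4R]$, and $\phi(0)<0$. Let $j$ be the index of the grain. The following holds for $\lambda$ large, uniformly in $v$.
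\begin{itemize}
\item If $j\notin I(v)$, then $t\sca vu\le2\rho/3<s_\lambda$ for $t\le2R$. So $\phi<0$ on $[0,2R]$.
\item If $j\in I(v)$, then $\sca vu\ge\rho/(3R)$, so $\phi(4R)>0$. By concavity $\phi$ has a single zero $r_{j,\lambda}(v)$, and is positive exactly after it. This zero is continuous in $v$. For bounded $a$,
$$\lambda\phi\bigl(r_j(v)+a/\lambda\bigr)=\sca vu\,(a-X_j(v))+o(1).$$
Hence $r_{j,\lambda}(v)=r_j(v)+\lambda^{-1}(X_j(v)+o(1))$.
\end{itemize}
As $r(v)\le R$, the minimum of $r_{j,\lambda}(v)$ over $I(v)$ is less than $2R$. The vacant part of $[0,2Rv]$ is the segment starting at $0$ whose length is this minimum. Thus the sphere $2R\Sp$ is covered, and the vacant part of $2RB$ is star-shaped, so it equals both $D^\lambda$ and $D^\lambda_*$. This gives \eqref{layer}. Indices with $r_j(v)$ close to $3R$ never achieve the minimum, so $r_\lambda$ is continuous.
\end{proof}

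The minimum in \eqref{layer} is bounded in absolute value by $\max_{j\in I(v)}|X_j(v)|$. This yields the first-order result, with a rate.

\begin{theorem}\label{hausdorff}
Almost surely $\sup_\Sp|d_\lambda|=O(1/\lambda)$. In particular, the Hausdorff distance between $D^\lambda$ and $\CC$ is $O(1/\lambda)$.
\end{theorem}

\section{Second-order results in fixed directions}

We fix some notations, treat a single direction, and then turn to joint laws.

\subsection{Notations}

Let $\Sp'$ be the set of directions $v$ for which $\min_jr_j(v)$ is attained at a single index $j$. For such $v$ put $X(v)=X_j(v)$, which is \eqref{X}. The hyperplanes are almost surely distinct, so $\Sp'$ is open and its complement lies in finitely many great subspheres. For a disc of radius $R$ in the plane, if $\Theta$ is the angle between $u$ and $v$, we recover the limit $-r(v)^2\cos2\Theta/(2R\cos\Theta)$ of \cite{cmp}.

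Let $q(v)=\bigl(A(v,v)-\sca vu^2\tr A\bigr)\un_{\{\sca vu>0\}}$. It is $\Lambda_0$-integrable, because $|q(v)|\le\tr A$. The singular curvature will enter through
$$\sigma(v)=\int\!\!\int_0^1s\,\un_{\{su-T_y\text{ meets }[0,v]\}}\dd s\dd\Lambda_1^s .$$

\subsection{One direction}

\begin{theorem}\label{onedir}
For every $v\in\Sp$, $\lambda d_\lambda(v)\to X(v)$ almost surely. For all $\lambda$, $\E d_\lambda(v)=0$ and $\E|d_\lambda(v)|\le c/\lambda$. Finally,
\begin{equation}\label{loss}
\lim_{\lambda\to\infty}\E\bigl|\lambda d_\lambda(v)-X(v)\bigr|=b(v)^{-3}\Bigl(4\sigma(v)-\int q(v)\dd\Lambda_0\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the limit.}
The finite $r_j(v)$ form a Poisson process of rate $b=b(v)$. So $v\in\Sp'$ almost surely, and \eqref{layer} gives the convergence. The first point $t=r(v)$ and its mark $(K,y,u)$ have the joint law $e^{-bt}\sca vu_+\dd t\dd\Lambda_0$. Therefore
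\begin{equation}\label{EX}
\E|X(v)|=b^{-3}\int|q(v)|\dd\Lambda_0 .
\end{equation}

\noindent\emph{Step 2: an exact formula.}
Let $x=tv$ with $t>0$. By \eqref{hit}, $\nu_\lambda(G\text{ meets }[0,x])=bt$; this is the classical linear contact distribution of the Boolean model. Hence $r_\lambda(v)$ and $r(v)$ have the same exponential law, and $\E d_\lambda(v)=0$. Put $h=\sca xu$ and $\beta_\lambda(x)=\nu(G_\lambda\text{ meets }[0,x],\ \rho\ge h)$. By the independence properties of $\zzz$,
\begin{equation}\label{sym}
\P(x\in D^\lambda_*\setminus\CC)=\P(x\in\CC\setminus D^\lambda_*)=e^{-bt}\bigl(1-e^{-\beta_\lambda(x)}\bigr).
\end{equation}
Consequently
$$\E|d_\lambda(v)|=2\int_0^\infty e^{-bt}\bigl(1-e^{-\beta_\lambda(tv)}\bigr)\dd t.$$

Write $\beta_\lambda(x)=\int\ell_\lambda\dd\Lambda$, where $\ell_\lambda$ is the length of the set of admissible $\tau$. Since $G_\lambda\subset\{z:\sca zu\ge s_\lambda\}$, an admissible $\tau$ requires $h>0$ and $a_0h\le\tau<\Phi_\lambda(h)$. Thus
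\begin{equation}\label{beta}
\lambda\ell_\lambda\le t^2+t^n,\qquad\lambda\beta_\lambda(x)\le c\,(t^2+t^n).
\end{equation}
This proves $\E|d_\lambda(v)|\le c/\lambda$.

\medskip\noindent\emph{Step 3: the limit of $\lambda\beta_\lambda$.}
Suppose first that $a_0>0$ and $h>0$. The function $\theta\mapsto\lambda f(-\theta x/\lambda)$ is convex and tends to $0$ uniformly on $[0,2]$, so its slope on $[0,1]$ tends to $0$. By \eqref{graph}, for large $\lambda$ the grain meets $[0,x]$ if and only if $s_\lambda<h-\lambda f(-x/\lambda)$. Hence
$$\lambda\ell_\lambda=\lambda\Bigl(\Phi_\lambda\bigl(h-\lambda f(-x/\lambda)\bigr)-a_0h\Bigr)_+\longrightarrow\frac{a_0t^2}2\,q(v)_- .$$
Suppose next that $a_0=0$. Then $\lambda\dd\tau=(a_1s+O(1/\lambda))\dd s$ for $0\le s\le t$, and the interior of $su+\lambda(y-K)$ increases to that of $su-T_y$. Hence
$$\lambda\ell_\lambda\longrightarrow a_1t^2\int_0^1s\,\un_{\{su-T_y\text{ meets }[0,v]\}}\dd s .$$
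By \eqref{beta} and dominated convergence,
$$\lim\lambda\,\E|d_\lambda(v)|=b^{-3}\Bigl(2\int q(v)_-\dd\Lambda_0+4\sigma(v)\Bigr).$$
The variable $|\lambda d_\lambda(v)-X(v)|-|\lambda d_\lambda(v)|$ is dominated by $|X(v)|$ and tends to $-|X(v)|$. Subtracting \eqref{EX} therefore gives \eqref{loss}.
\end{proof}

\subsection{Several directions and connected sets}

For $\mathbf x=(x_1,\dots,x_k)$, let $L_{\mathbf x}=\bigcup_i[0,x_i]$. If $x_i=t_iv_i$, the event $\{L_{\mathbf x}\subset D^\lambda\}$ says that $r_\lambda(v_i)\ge t_i$ for all $i$. The next theorem thus contains the expansion of all finite-dimensional laws of $r_\lambda$.

\begin{theorem}\label{law}
Let $L\ni0$ be compact and connected. Then
$$\P(L\subset D^\lambda)=\P(L\subset\CC)\Bigl(1-\frac{\Psi(L)}\lambda+o\Bigl(\frac1\lambda\Bigr)\Bigr),\qquad\Psi(L)=\E\bigl[Q_2(K,\conv L)-J(K,L)\bigr].$$
Moreover, for all $\lambda\ge1$ and all such $L$,
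$$0\le\P(L\subset\CC)-\P(L\subset D^\lambda)\le c/\lambda .$$
\end{theorem}

\begin{proof}
As $L$ is connected and contains $0$, it lies in $D^\lambda$ if and only if no grain meets it. By \eqref{hit} and \eqref{crofton},
\begin{equation}\label{exact}
\P(L\subset D^\lambda)=\P(L\subset\CC)\exp\bigl(-\lambda^{-1}\E\psi_{1/\lambda}(K,L)\bigr).
\end{equation}
Theorem~\ref{dilation}, \eqref{dom} and \eqref{hyp} give $\E\psi_{1/\lambda}(K,L)\to\Psi(L)$. If $R=\max_{z\in L}|z|$, then $\P(L\subset\CC)\le e^{-R\min b}$. By \eqref{dom}, the difference of the two probabilities therefore lies between $0$ and
\begin{equation}\label{dom2}
c\,(R^2+R^n)\,e^{-R\min b}/\lambda .
\end{equation}
This is bounded by $c/\lambda$ uniformly in $R$.
\end{proof}

\section{Convergence of the defect process}

We now consider all directions at once. We prove almost sure convergence, decide when it holds in mean, and show that the rate cannot be improved.

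\subsection{Almost sure convergence}

When $n=2$, we identify directions with angles in $[0,2\pi]$ and take $X$ right-continuous. In \cite{cmp}, Skorohod convergence was obtained for an approximate defect only. It holds for the defect itself in the $M_1$ topology, in which continuous paths may converge to a jump \cite[Chapter 12]{whitt}.

\begin{theorem}\label{main}
Let $n\ge2$ and assume only \eqref{hyp}. Almost surely, as $\lambda\to\infty$, the process $\lambda d_\lambda$ converges to the process $X$ of \eqref{X}
\begin{itemize}
\item[(i)] uniformly on every compact subset of $\Sp'$;
\item[(ii)] in $L^p(\Sp)$ for every $p<\infty$;
\item[(iii)] for the $M_1$ topology on $D([0,2\pi])$, when $n=2$.
\end{itemize}
\end{theorem}

\begin{proof}
On a compact subset of $\Sp'$, the gaps $r_j(v)-r(v)$ of the non-minimising indices are bounded away from $0$. So (i) follows from \eqref{layer}. Then (ii) follows from Theorem~\ref{hausdorff} by dominated convergence.

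For (iii), note that almost surely no three lines are concurrent and $0$ is not the angle of a vertex. By \cite[Theorem 12.5.1]{whitt}, convergence on a dense set containing the endpoints implies $M_1$ convergence, provided that
\begin{equation}\label{osc}
\lim_{\delta\to0}\limsup_{\lambda\to\infty}\ \sup_{t_1<t<t_2<t_1+\delta}\operatorname{dist}\bigl(\lambda d_\lambda(t),[\lambda d_\lambda(t_1),\lambda d_\lambda(t_2)]\bigr)=0 .
\end{equation}
In view of (i), it is enough to check \eqref{osc} near the angle $t_0$ of a vertex. Label by $1$ and $2$ the edges before and after $t_0$, and put $x_i=X_i(t_0)$. The function $g=r_2-r_1$ vanishes at $t_0$ and is strictly decreasing near $t_0$, because the two lines are transversal. Given $\eta>0$, formula \eqref{layer} shows that, on a fixed neighbourhood of $t_0$ and for large $\lambda$, the function $\lambda d_\lambda$ is within $\eta$ of
$$\min(x_1+\lambda g_-,\ x_2+\lambda g_+).$$
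If $x_1\le x_2$, this function equals $x_1$ before $t_0$ and is nondecreasing afterwards. If $x_1\ge x_2$, it is nonincreasing before $t_0$ and equals $x_2$ afterwards. In both cases it is monotone, so the supremum in \eqref{osc} over this neighbourhood is at most $2\eta$.
\end{proof}

Since $d_\lambda$ is eventually continuous, convergence in $L^\infty$ or for the $J_1$ topology is impossible as soon as $X$ has a jump. The correct uniform statement is \eqref{layer}.

\subsection{Convergence in mean}

\begin{theorem}\label{mean}
One has $\E\|\lambda d_\lambda-X\|_{L^1(\Sp)}\to0$ if and only if, almost surely, $\kappa(K,\cdot)$ is absolutely continuous with respect to $\HH^{n-1}|_{\partial K}$. More precisely,
$$\lim_{\lambda\to\infty}\E\int_\Sp b(v)^3\,\bigl|\lambda d_\lambda(v)-X(v)\bigr|\dd v=4\int_\Sp\sigma(v)\dd v .$$
\end{theorem}

\begin{proof}
The quadratic form $v\mapsto A(v,v)-\sca vu^2\tr A$ has trace $0$. Its integral over any half-sphere thus vanishes, that is, $\int_\Sp q(v)\dd v=0$. The expectations in \eqref{loss} are bounded uniformly in $v$ and $\lambda$, so we may integrate \eqref{loss} against $b(v)^3\dd v$. This gives the formula.

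For $0<s<1$, the open set $su-\intr T_y$ has $su$ in its closure. It therefore meets $[0,v]$ for a nonempty open set of directions $v$. Hence $\int_\Sp\sigma=0$ if and only if $\Lambda_1^s=0$, which is the stated condition.
\end{proof}

The condition holds for grains with $C^2$ boundary and fails for polytopes. For polytopal grains one even has $D^\lambda=\CC$ for all large $\lambda$, almost surely. Yet the mean error remains of order $1/\lambda$, as we show next.

\subsection{The optimal rate}

The defect only describes the visible part of $D^\lambda$. We first show that the hidden part is small.

\begin{proposition}\label{hidden}
For every integer $k\ge1$, $\E[V(D^\lambda)^k-V(D^\lambda_*)^k]=O(1/\lambda)$. It is $o(1/\lambda)$ if $\HH^{n-2}(\mathscr R(K))=0$ almost surely.
\end{proposition}

\begin{proof}
For $R\ge1$ and $x\in RB$, let $N_R(x)$ be the set of convex bodies $G$ which meet $[0,x]$ while $0$ and $x$ lie in the same component $\Gamma$ of $RB\setminus\intr G$.

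\medskip\noindent\emph{Step 1: going around a grain.}
Let $z_1,z_2$ be independent and uniform in $7RB$, and let $L_z=[0,z_1]\cup[z_1,z_2]\cup[z_2,x]$. We claim that each $G\in N_R(x)$ fails to meet $L_z$ with probability at least $7^{-2n}$.

Since $\intr G$ is an increasing union of convex bodies, it suffices to prove this for a convex body $G'$ disjoint from $\Gamma$. For $p\in\Gamma$, let $u(p)$ be the unit vector pointing to $p$ from its nearest point in $G'$. The half-space $H_p=\{z:\sca{z-p}{u(p)}\ge0\}$ is disjoint from $G'$, and $u$ is continuous on $\Gamma$.

There is $p\in\Gamma$ such that $u(p)$ makes an angle at most $3\pi/4$ with both $u(0)$ and $u(x)$. Indeed, either $p=0$ works, or by connectedness we can take $p$ with $u(p)\perp u(0)$. Two of these half-spaces whose normals make an angle at most $3\pi/4$ both contain the ball $6Re+RB$, where $e$ is the unit bisector of the normals; this is because $\cos(3\pi/8)>1/3$. So with probability at least $7^{-2n}$ we have $z_1\in H_0\cap H_p$ and $z_2\in H_p\cap H_x$. In that case $L_z$ avoids $G'$, which proves the claim.

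Every $G\in N_R(x)$ meets $\conv L_z$. By the claim, \eqref{hit} and \eqref{dom},
\begin{equation}\label{NR}
\lambda\,\nu_\lambda(N_R(x))\le7^{2n}\,\E\Delta_{1/\lambda}(K,L_z)\le cR^n,
\end{equation}
where the expectation is over $K,z_1,z_2$. If $\HH^{n-2}(\mathscr R(K))=0$ almost surely, the middle term tends to $0$ by Theorem~\ref{dilation}.

\medskip\noindent\emph{Step 2: summation.}
We have $V(D^\lambda)^k-V(D^\lambda_*)^k\le kV(D^\lambda)^{k-1}V(D^\lambda\setminus D^\lambda_*)$. If $x\in D^\lambda\setminus D^\lambda_*$, some grain $G$ meets $[0,x]$. Removing $G$ can only enlarge $D^\lambda$. If the enlarged component lies in $RB$, then $D^\lambda\subset RB$ and $G\in N_R(x)$. The Mecke formula \cite[Theorem 4.1]{lp} therefore gives
$$\E\bigl[V(D^\lambda)^k-V(D^\lambda_*)^k\bigr]\le k\sum_{R=1}^\infty\P\bigl(R_M(\lambda)\ge R-1\bigr)\,V(RB)^{k-1}\int_{RB}\nu_\lambda(N_R(x))\dd x .$$
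Both assertions follow from \eqref{NR}, Theorem~\ref{tail} and dominated convergence.
\end{proof}

\begin{theorem}\label{optimal}
Assume only \eqref{hyp}. There are constants $0<c_1<c_2$ such that, for all large $\lambda$, the two quantities
$$\E\|d_\lambda\|_{L^1(\Sp)}\qquad\text{and}\qquad\E V(D^\lambda\triangle\CC)$$
are at most $c_2/\lambda$ under the coupling of Section 3, and at least $c_1/\lambda$ under every coupling of $D^\lambda$ and $\CC$.
\end{theorem}

\begin{proof}
\emph{Step 1: upper bounds.}
The first one is in Theorem~\ref{onedir}. Integrating \eqref{sym} over $x$ and using \eqref{beta} gives $\E V(D^\lambda_*\triangle\CC)\le c/\lambda$. Proposition~\ref{hidden} with $k=1$ then gives the second one.

\medskip\noindent\emph{Step 2: a functional that separates the two laws.}
Let $0<\eta<\min(1,1/(2r_0))$. Choose $k$ so large that the set $\mathcal X$ of $\mathbf x\in B^k$ with $B\subset\{x_1,\dots,x_k\}+\eta r_0B$ has positive measure. Let $\mathbf x\in\mathcal X$, $L=L_{\mathbf x}$ and $P=\conv L$, so that $B/2\subset P\subset L+\eta r_0B$. If $r_0B\subset K\subset r_1B$, then
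$$(1-\eta\eps)K+\eps P\subset(1-\eta\eps)K+\eta\eps r_0B+\eps L\subset K+\eps L .$$
So the set $U_\eps$ in \eqref{shell} is empty. By \eqref{dom} and \eqref{shell},
$$\psi_\eps(K,L)\ge Q_2(r_0B,B/2)-n\eta\,V((r_1+1)B).$$
Fix $\eta$, and then $k$, such that the right-hand side is positive. As $\psi_\eps$ is nonnegative for all $K$ and invariant under translations of $K$, we get $\E\psi_\eps(K,L_{\mathbf x})\ge c$ on $\mathcal X$. By \eqref{exact},
$$\E V(\CC\cap B)^k-\E V(D^\lambda_*\cap B)^k=\int_{B^k}\bigl(\P(L_{\mathbf x}\subset\CC)-\P(L_{\mathbf x}\subset D^\lambda)\bigr)\dd\mathbf x\ge\frac c\lambda .$$

\noindent\emph{Step 3: lower bounds.}
The left-hand side above does not depend on the coupling. It is at most $kV(B)^{k-1}\E V\bigl((D^\lambda_*\triangle\CC)\cap B\bigr)$. So under every coupling,
$$\E V\bigl((D^\lambda_*\triangle\CC)\cap B\bigr)\ge c/\lambda.$$
In polar coordinates this volume is at most $\|d_\lambda\|_{L^1(\Sp)}$, which gives the first bound. For the second, recall that $r_\lambda(v)$ and $r(v)$ have the same law, so that $\E V(D^\lambda_*)=\E V(\CC)$. Hence
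$$\E V(D^\lambda\setminus D^\lambda_*)=\E V(D^\lambda)-\E V(\CC)\le\E V(D^\lambda\triangle\CC).$$
It follows that $c/\lambda\le\E V(D^\lambda_*\triangle\CC)\le2\,\E V(D^\lambda\triangle\CC)$.
\end{proof}

We end with the second-order term for the moments of the volume.

\begin{corollary}\label{moments}
For every integer $k\ge1$,
$$\E V(D^\lambda_*)^k=\E V(\CC)^k-\frac1\lambda\int_{(\RR^n)^k}\P(L_{\mathbf x}\subset\CC)\,\Psi(L_{\mathbf x})\dd\mathbf x+o\Bigl(\frac1\lambda\Bigr).$$
The same expansion holds for $D^\lambda$ if $\HH^{n-2}(\mathscr R(K))=0$ almost surely, for instance if the grains have $C^1$ boundaries.
\end{corollary}

\begin{proof}
We have $\E V(D^\lambda_*)^k=\int\P(L_{\mathbf x}\subset D^\lambda)\dd\mathbf x$, and likewise for $\CC$. Apply Theorem~\ref{law}, with the domination \eqref{dom2}, and then Proposition~\ref{hidden}.
\end{proof}

\begin{remark}[The planar isotropic case]
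Let $K$ be planar and isotropic, with no corners and with mean perimeter $2\pi$. This includes the discs of Theorem~\ref{old}. Then $\P(L\subset\CC)$ is the exponential of minus the perimeter of $\conv L$, and $\Psi(L)$ is the area of $\conv L$, whatever the shape of the grains. For $k=2$, parametrise the triangle $(0,x_1,x_2)$ by its side lengths, so that $\mathrm d\mathbf x$ becomes $2\pi\,\ell_1\ell_2\ell_3\dd\ell_1\dd\ell_2\dd\ell_3$ divided by the area. Corollary~\ref{moments} then gives
$$\E V(D^\lambda)=\frac\pi2+o\Bigl(\frac1\lambda\Bigr),\qquad\E V(D^\lambda)^2=\frac{4\pi^2}7-\frac{7\pi}{8\lambda}+o\Bigl(\frac1\lambda\Bigr).$$
\end{remark}

\begin{remark}[What is left open]
When the ridges have positive measure, we bound the contribution of the hidden part to the moments of $V(D^\lambda)$ by $O(1/\lambda)$, but we do not identify its coefficient. Theorem~\ref{optimal} gives the order of the optimal coupling cost, but not the best constant. Non-convex grains are not treated.
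\end{remark}

\end{document}
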